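\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rfp}{R_{\mathrm{FP}}}
\newcommand{\rsp}{R_{\mathrm{SP}}}
\newcommand{\bb}{\bar b}
\newcommand{\tB}{\tilde B}
\newcommand{\tG}{\tilde G}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{#1}}}

\begin{document}
\title{When Do Markets with Asymmetric Bidders\\ Converge to First-Price Auctions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paes Leme, Sivan and Teng explained the move of ad exchanges to first-price auctions by a game in which exchanges choose auctions and bidders respond to the market average. Their analysis needs i.i.d.\ values. We analyze the choice between first and second price for any number of bidders with independent, non-identical values whose supports reach zero. For every such profile of distributions, first price is strictly dominant for all sufficiently small exchanges. No size is small enough for all distributions at once: whatever the market shares, every profile in which second price survives is a strict equilibrium for some bidders. What holds uniformly is a critical mass. Among $m$ equal exchanges, $O(\sqrt m)$ adopters of first price make all the others follow, and $\Omega(\sqrt{m/\log m})$ may be needed. For values in $[0,1]$, the constant in the upper bound depends only on the variance of the second-highest value. The main tool is an inequality that compares the equilibria of two asymmetric auctions without solving either.
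\end{abstract}

\section{Introduction}

In the years leading up to 2019, the major display ad exchanges replaced second-price auctions by first-price auctions. Paes Leme, Sivan and Teng~\cite{PST20} traced this change to competition. In their model exchange $j$ carries a share $\lambda_j$ of the queries and chooses an auction. Each bidder uses a single bidding strategy everywhere, and so responds to the average of the chosen auctions. An exchange that moves to first price collects the higher payments itself, while the bid shading it provokes is spread over the whole market. They prove that every pure equilibrium among the exchanges consists of first-price auctions.

Their theorems assume that all bidders have the same value distribution. Advertisers are not alike: one of them may be retargeting a user whom the others barely want. The authors point this out, and regard a general analysis of non-identical bidders as infeasible in practice, because even a single asymmetric first-price auction has no closed-form equilibrium. Is convergence to first price then a consequence of competition, or of symmetry? How much competition does it take? Can a market get stuck halfway? We answer these questions for independent values, with any number of bidders and no smoothness or regularity assumption.

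\paragraph{Why asymmetry is a different problem:} With i.i.d.\ bidders and no reserves, revenue equivalence fixes the total revenue, and the exchanges only divide it. With asymmetric bidders a switch to first price also changes who wins, and it can lower the total~\cite{MR00}. The switching exchange gains the gap between the two highest bids, and loses whatever the bids fall by. We therefore have to bound how far an unknown equilibrium moves when the payment rule changes.

\paragraph{Small exchanges still choose first price:} For every profile of value distributions there is a size below which first price is a \emph{strictly dominant strategy} (Theorem~\ref{thm:dominant}). A market of such exchanges has a unique equilibrium, pure or mixed, and everybody runs first price in it. This is so even when every exchange would earn more if they all ran second price.

\paragraph{Second-price traps:} That size has to depend on the distributions. Fix any market shares, however small, and any nonempty set of exchanges. There are independent bidders for whom it is a strict equilibrium that exactly this set runs second price (Theorem~\ref{thm:trap}). So the distribution-free conclusion of~\cite{PST20} is false without symmetry.

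\paragraph{The critical mass is a square root:} Our main theorem limits where such traps can lie. Let values be in $[0,1]$, and let $\sigma$ be the standard deviation of the second-highest value. An exchange of size $\lambda$ strictly prefers first price as soon as other exchanges with total share $C(\sigma)\sqrt\lambda$ use it (Theorem~\ref{thm:mass}). Neither the number of bidders nor any other feature of their distributions enters. The square root is tight up to a logarithmic factor. Thus a market of many small exchanges may fail to leave second price by itself, but a vanishing fraction of early adopters carries the rest along.

\paragraph{Comparing equilibria without solving for them:} Suppose that the first-price share of the market rises from $\alpha$ to $\beta$. We show that the new highest bid stochastically dominates $\alpha/\beta$ times the old second-highest bid (Theorem~\ref{thm:compare}). The proof follows, at each bid level, the bidder whose competition has weakened least. A nonlinear version of the same comparison gives the critical mass.

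\paragraph{Scope:} We allow a reserve price common to all exchanges, such as a publisher's floor. We do not treat reserves chosen separately by each exchange, which~\cite{PST20} do treat for i.i.d.\ bidders. Our $C(\sigma)$ is polynomial in $1/\sigma$, but it is large and we have not optimized it.

\paragraph{Related Work.} The model is due to~\cite{PST20}, the closest earlier work. Aggarwal, Perlroth, Schvartzman and Zhao~\cite{APSZ24} study the choice of format by platforms whose advertisers maximize value under complete information. Despotakis, Ravi and Sayedi~\cite{DRS21} attribute the move to first price to header bidding. Mazorra, Pan and Schlegel~\cite{MPS26} show, for i.i.d.\ bidders, that a second-price intermediary unravels against a first-price channel for the same good. Credibility~\cite{AL20} is a separate reason to adopt first price, and one that could supply early adopters.

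Maskin and Riley~\cite{MR00} showed that either format can raise more revenue from asymmetric bidders, and our example is in the spirit of their two-point example. Plum~\cite{Plum92} studied two-bidder auctions that charge a convex combination of the two bids. For the first-price auction, Lebrun proved comparative statics, continuity and uniqueness results~\cite{Leb98,Leb02,Leb06}, and the idea of showing that two equilibria cannot cross comes from that literature. Continuity makes a statement like Theorem~\ref{thm:dominant} plausible. However, it gives no uniform rate, and it says nothing about the singular limit in which the first-price share tends to zero. Our structural Lemma~\ref{lem:structure} extends to convex combinations facts that Jin and Lu~\cite[Section 2]{JL23} proved for first price. We give an independent proof, using test functions as in the theory of viscosity solutions.

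\paragraph{Organization.} Section~\ref{sec:model} sets up the model, and Section~\ref{sec:warm} proves the comparison inequality. Section~\ref{sec:results} states the main results. Section~\ref{sec:example} builds the traps, and Section~\ref{sec:proofs} proves the positive results. Two lemmas are proved in the appendix.

\section{Notations and Models}\label{sec:model}

\subsection{The average auction and its equilibria}

There are $n\ge2$ bidders with independent private values $v_i\ge 0$. Value $v_i$ has distribution function $F_i$ and finite mean, and we write $F_{-i}=\prod_{l\ne i}F_l$. We assume throughout that
\[
F_i(w)>0\ \text{ for all $i$ and all $w>0$},\qquad F_i(0)<1\ \text{ for at least two bidders}.
\]
Both conditions hold for the positive densities of~\cite{PST20}. We also allow atoms, gaps and different upper endpoints. The subscripts $(1)$ and $(2)$ denote the highest and second-highest entries of a vector.

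In the \emph{$\alpha$-auction}, for $\alpha\in[0,1]$, a highest bidder wins and pays $\alpha b_{(1)}+(1-\alpha)b_{(2)}$. For $\alpha>0$, a \emph{bidding equilibrium} is a Bayes-Nash equilibrium, possibly mixed, with bids $b_i\in[0,v_i]$. Ties may be broken by any rule, even one that depends on the values. For $\alpha=0$ the bidders bid their values. Our theorems hold for every choice of bidding equilibria.\footnote{For bounded values an equilibrium exists under a suitable tie rule~\cite{JSSZ02}; see also~\cite{JS05}. The requirement $b_i\le v_i$ costs nothing when $\alpha>0$. An overbid that can win is strictly worse than a truthful bid, so winners do not overbid. Winning bids are then arbitrarily small with positive probability, so every positive bid can win.}

Given a bidding equilibrium, let $B_i$ be the distribution function of $b_i$, and put
\[
G_i=\prod_{l\ne i}B_l,\qquad B=\prod_l B_l,\qquad S=B+\sum_l(G_l-B).
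\]
These are the distribution functions of the highest bid competing with $i$, of $b_{(1)}$, and of $b_{(2)}$. Let $\bb\le\infty$ be the top of the support of $b_{(1)}$. On $(0,\infty)$ we have $B_i\ge F_i>0$ and
\begin{equation}\label{eq:SG}
S-G_i=B\sum_{l\ne i}\Big(\frac1{B_l}-1\Big)\ \ge\ B\log\frac1{G_i}.
\end{equation}
If bidder $i$ has value $v$, bids $b$ and wins all ties, his expected utility is
\[
U_i(v,b)=(v-b)G_i(b)+(1-\alpha)\int_0^bG_i(z)\,dz .
\]
The next lemma, proved in the appendix, says that the first-order condition for $U_i$ is meaningful at every bid level, including levels that bidder $i$ never uses.

\begin{lemma}\label{lem:structure}
Every bidding equilibrium of the $\alpha$-auction with $\alpha>0$ has the following properties.
\begin{enumerate}
\item[(a)] On $(0,\infty)$, each $G_i^{-1/\alpha}$ is convex, and each $\log B_i$ is locally Lipschitz with a right derivative $\rho_i\ge0$. The right derivative $g_i=\sum_{l\ne i}\rho_l$ of $\log G_i$ is positive on $(0,\bb)$. The function
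\[
\psi_i(b)=b+\alpha/g_i(b)\in(b,\infty]
\]
is nondecreasing.
\item[(b)] For all $b>0$, $\ \Pr[v_i<\psi_i(b)]\le B_i(b)\le\Pr[v_i\le\psi_i(b)]$.
\item[(c)] Some bidder $i$ has $G_i(0)=F_{-i}(0)$.
\end{enumerate}
\end{lemma}

We mark the objects of a second bidding equilibrium, possibly of another auction, with a tilde. Part (b) gives, for all $b,z>0$,
\begin{equation}\label{eq:sort}
B_i(b)<\tB_i(z)\quad\Longrightarrow\quad\psi_i(b)\le\tpsi_i(z),
\end{equation}
and the same holds with the two equilibria interchanged.

\subsection{The game between exchanges}

There are $m$ exchanges with shares $\lambda_j>0$ that sum to one. Each chooses first price or second price. If those choosing first price have total share $\alpha$, the average auction is the $\alpha$-auction, and the bidders play one of its bidding equilibria. Depending on its format, an exchange earns per query
\[
\rfp(\alpha)=\E[b_{(1)}]=\int_0^\infty(1-B)\qquad\text{or}\qquad\rsp(\alpha)=\E[b_{(2)}]=\int_0^\infty(1-S).
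\]
Note that $\rsp(\alpha)\le\E[v_{(2)}]$. Consider an exchange of size $\lambda$ whose first-price rivals have total share $\alpha$. It strictly prefers first price exactly when
\begin{equation}\label{eq:goal}
\rfp(\alpha+\lambda)>\rsp(\alpha).
\end{equation}

A common reserve $r$ needs no separate treatment. Let the bidders with $v_i\le r$ abstain, and subtract $r$ from the other values and bids. Every exchange then earns $r\Pr[v_{(1)}>r]$ plus its revenue in the market with values $\max\{v_i-r,0\}$ and no reserve. Our results apply to that market.

\section{Warm Up: Comparing two markets}\label{sec:warm}

Let $0<\alpha\le\beta\le1$ and $\theta=\alpha/\beta$. Fix a bidding equilibrium of the $\alpha$-auction, and one of the $\beta$-auction, marked with tildes. Define
\[
K(\alpha)=\int_0^\infty\Big(S(b)-\max_iG_i(b)\Big)\,db\ \ge0 .
\]
The integrand is the probability that exactly one bid exceeds $b$ and that it does not come from the bidder most likely to be in this position.

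\begin{theorem}\label{thm:compare}
For every $b>0$ there is a bidder $i$ with $\tG_i(\theta b)\le G_i(b)$. Consequently $\tB(\theta b)\le S(b)$, and
\begin{equation}\label{eq:compare}
\beta\,\rfp(\beta)\ \ge\ \alpha\,\big(\rsp(\alpha)+K(\alpha)\big).
\end{equation}
\end{theorem}

We prove a more general statement, which we will need again for the critical mass.

\begin{lemma}\label{lem:T}
Let $T$ be continuously differentiable on $[0,b^*]$, with $T(0)=0$, $T'>0$ and $T(b)\le b$. Suppose that
\begin{equation}\label{eq:T}
T'(b)\le\theta\,\frac{\psi_i(b)-T(b)}{\psi_i(b)-b}
\end{equation}
for all $i$ and $b\in(0,b^*]$ with $\psi_i(b)<\infty$. Then $\tG_i(T(b^*))\le G_i(b^*)$ for some $i$.
\end{lemma}

\begin{proof}
Suppose not. For a small $\eta>0$, define $b_0>0$ by $T(b_0)=\eta$, and let
\[
\gamma(b)=\min_i\ \log\frac{\tG_i(T(b)-\eta)}{G_i(b)},\qquad b\in(b_0,b^*].
\]
By continuity we can choose $\eta$ so that $\gamma(b^*)>0$. The function $\gamma$ is locally Lipschitz, and almost everywhere its derivative is that of any term attaining the minimum.

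Suppose that $\gamma(b)>0$ and that $i$ attains the minimum. The $i$-th term is the logarithm of the product of the ratios $\tB_l(T(b)-\eta)/B_l(b)$ over $l\neq i$. So $i$ has the largest of the $n$ ratios, and this ratio exceeds one. In particular $B_i(b)<1$, so $\psi_i(b)$ is finite, and \eqref{eq:sort} gives $\tpsi_i(T(b)-\eta)\ge\psi_i(b)$. Hence, for almost every $b$ with $\gamma(b)>0$,
\[
\gamma'(b)\le\frac{\beta\,T'(b)}{\psi_i(b)-T(b)}-\frac{\alpha}{\psi_i(b)-b}\le0 .
\]
It follows that $\gamma\ge\gamma(b^*)>0$ on all of $(b_0,b^*]$. Letting $b\downarrow b_0$, and using $G_i(b_0)>0$, we get $\tG_i(0)>G_i(b_0)\ge F_{-i}(0)$ for every $i$. This contradicts Lemma~\ref{lem:structure}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The map $T(b)=\theta b$ satisfies \eqref{eq:T}, which gives the first claim. Therefore $\tB(\theta b)\le\max_iG_i(b)\le S(b)$. Now \eqref{eq:compare} follows from $\rfp(\beta)=\theta\int_0^\infty(1-\tB(\theta b))\,db$.
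\end{proof}

\paragraph{What the inequality tells an exchange:} By \eqref{eq:compare}, a second-price exchange of size $\lambda$ gains by switching whenever
\begin{equation}\label{eq:test}
\lambda\,\rsp(\alpha)<\alpha\,K(\alpha).
\end{equation}
This test uses only the current bid distributions, and needs no knowledge of the values. In the other direction, $\rsp(1-\lambda)\le\rfp(1)/(1-\lambda)$. So an exchange that leaves an all-first-price market multiplies its revenue by at most $1/(1-\lambda)$, whatever the distributions.

We also record a stability estimate, whose proof is in the appendix.

\begin{lemma}\label{lem:stable}
Suppose that values lie in $[0,1]$. For every bidder $i$ and every $b\in(0,\bb]$,
\[
\log\frac{\tG_i(\theta b)}{G_i(b)}\le\frac{1-\theta}{\alpha}\int_b^{\bb}\max_lg_l(z)^2\,dz .
\]
In particular, all bidding equilibria of the same $\alpha$-auction have the same bid distributions.
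\end{lemma}

\section{Markets with small exchanges}

\subsection{Main results}\label{sec:results}

The test \eqref{eq:test} is silent when few exchanges have switched. It is also silent when one bidder dominates, since $K(\alpha)$ can then be arbitrarily small. Our first theorem says that for fixed distributions, enough competition overcomes both problems.

\begin{theorem}\label{thm:dominant}
For every $F_1,\dots,F_n$ there is $\lambda_0>0$ such that first price is strictly dominant for every exchange of size at most $\lambda_0$. If all exchanges are this small, then the unique Nash equilibrium, pure or mixed, has every exchange run first price.
\end{theorem}

The conclusion extends to intermediate payment rules.

\begin{corollary}\label{cor:menu}
Let values lie in $[0,1]$. Suppose that each exchange may run the $a$-auction for any $a$ in a finite set $A\subseteq[0,1]$ containing $1$. If all shares are small enough, only first price survives two rounds of elimination of strictly dominated strategies.
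\end{corollary}

Our main theorem is uniform in the number of bidders, and depends on their distributions through a single number.

\begin{theorem}[Critical mass]\label{thm:mass}
Let values lie in $[0,1]$, and let $\sigma$ be the standard deviation of $v_{(2)}$. An exchange of size $\lambda$ strictly prefers first price whenever its first-price rivals have total share
\[
\alpha\ \ge\ (4/\sigma)^5\sqrt\lambda .
\]
\end{theorem}

Applying the theorem to each exchange in turn gives the following.

\begin{corollary}\label{cor:tip}
In the setting of Theorem~\ref{thm:mass}, let $\lambda$ be the largest share and $\alpha^*=(4/\sigma)^5\sqrt\lambda$. In every pure equilibrium the first-price share is either $1$ or less than $\alpha^*$. From any profile with first-price share at least $\alpha^*+\lambda$, profitable unilateral switches go only toward first price, and they stop only when every exchange runs it.
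\end{corollary}

The exceptions in these statements cannot be removed.

\begin{theorem}[Traps]\label{thm:trap}
Fix any market shares, and any profile in which some exchange runs second price.
\begin{enumerate}
\item[(i)] There are independent values in $[0,1]$ for which this profile is a strict Nash equilibrium.
\item[(ii)] Suppose that the $m$ shares are equal and that $k$ exchanges run first price, with $k(k+1)\le m/\log(10m)$. Then the values can be chosen with $\sigma>1/4$.
\end{enumerate}
\end{theorem}

Consider markets with $m$ equal exchanges and $\sigma>1/4$. By Theorems~\ref{thm:mass} and~\ref{thm:trap}, the number of adopters that guarantees convergence is $O(\sqrt m)$ and $\Omega(\sqrt{m/\log m})$. Part (i) shows that some dependence on the distributions, such as that on $\sigma$, is unavoidable. Applied to a profile with a single second-price exchange, it also shows that the all-first-price market need not be an equilibrium.

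\subsection{An example study with one strong bidder and many weak bidders}\label{sec:example}

The example has parameters $\mu>0$, $N\ge1$, $V\in(0,1]$ and a small $\eta>0$. The strong bidder, numbered $0$, has value $1$ with probability $1-\eta$. Each of the weak bidders $1,\dots,N$ has value $V$ with probability $1-e^{-\mu/N}$. Otherwise values are $0$. Ties go to the higher value.

We will tune $V$ so that, in the given market, the strong bidder just finds it worthwhile to outbid everybody. After one more exchange switches, he mostly bids very low and waits for the queries that nobody else wants.

\begin{proposition}\label{prop:example}
Let $a\in(0,1]$ satisfy $\bb:=1-e^{-\mu/a}<V$. For all small enough $\eta$, the $a$-auction has a bidding equilibrium in which, on $[0,\bb]$,
\[
G_0(b)=\frac{e^{-\mu}}{(1-b)^{a}},\qquad G_1(b)=\dots=G_N(b)=\Big(\frac{V-\bb}{V-b}\Big)^{a}.
\]
On this interval $e^{-\mu/N}G_1\le B\le G_1$ and $G_0\le S\le G_0+\mu G_1$.
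\end{proposition}

\begin{proof}
Put $B_1=\dots=B_N=G_0^{1/N}$ and $B_0=G_1G_0^{-(N-1)/N}$. These functions increase, since $V\le1$, and they equal $1$ at $\bb$. As $B_1(0)=e^{-\mu/N}$, we can let a weak bidder bid $0$ exactly when his value is $0$. If $\eta\le B_0(0)$, the strong bidder can realize $B_0$ while bidding $0$ at value $0$. At value $1$ he wins the ties at $0$. Differentiating shows that $U_0(1,\cdot)$ and $U_1(V,\cdot)$ are constant on $[0,\bb]$ and decrease afterwards, so this is an equilibrium. The bounds follow from $B=G_1B_1$, from $S=G_0+NG_1(1-B_1)$, and from $B_1\ge e^{-\mu/N}$.
\end{proof}

By Lemma~\ref{lem:stable}, these are the only equilibrium bid distributions. To express the revenues, let $I(0)=1$ and
\[
I(a)=\int_0^1\min\{e^\mu,(1-b)^{-a}\}\,db=1+\int_0^\mu e^{u(1-1/a)}\,du .
\]

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Let $\alpha<1$ be the first-price share of the profile. If $\alpha>0$, put $V_0=1-e^{-\mu/\alpha}$ and take $V$ slightly above $V_0$. If $\alpha=0$, take $V=V_0=1$. We choose $\mu$ first, then $N$ large and $V$ close to $V_0$, and finally $\eta$ small.

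\step{Step 1: Revenues in the given profile.}
Let $\alpha>0$, and apply Proposition~\ref{prop:example} with $a=\alpha$. As $V\downarrow V_0=\bb$, the function $G_1$ tends to zero on $[0,\bb)$. Hence
\[
\rfp(\alpha)\to V_0,\qquad \rsp(\alpha)\to1-e^{-\mu}I(\alpha).
\]
The second limit also holds for $\alpha=0$ as $\eta\to0$, because bids are then truthful. A first-price exchange that deviates earns at most $\E[v_{(2)}]\le V(1-e^{-\mu})$. So it strictly prefers to stay.

\step{Step 2: A second-price exchange deviates.}
Let its size be $\lambda$. Put $\beta=\alpha+\lambda$ and $\zeta=e^{-\mu\lambda/(\alpha\beta)}$, with $\zeta=0$ if $\alpha=0$. In Proposition~\ref{prop:example} with $a=\beta$, we have $V-\bb\ge(1-\zeta)e^{-\mu/\beta}$. Thus $G_1\ge(1-\zeta)G_0$, and
\[
1-\rfp(\beta)=\int_0^1B\ \ge\ e^{-\mu/N}(1-\zeta)\,e^{-\mu}I(\beta).
\]
The deviation is therefore strictly unprofitable, for suitable $N$, $V$ and $\eta$, provided that
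\begin{equation}\label{eq:trap}
(1-\zeta)\,I(\beta)>I(\alpha).
\end{equation}

\step{Step 3: The choice of $\mu$.}
As $\mu\to\infty$, we have $\zeta\to0$ and $I(a)\to1/(1-a)$, read as $\infty$ at $a=1$. So for large $\mu$, condition \eqref{eq:trap} holds for all second-price exchanges at once. This proves (i).

For (ii), take $\mu=1$ and $\lambda=1/m$. Then $I\le2$, and
\[
I'(a)\ge\int_0^1\frac u{a^2}\,e^{-u/a}\,du\ge\int_0^1ye^{-y}\,dy>\frac14 .
\]
Hence $I(\beta)\ge(1+\lambda/8)I(\alpha)$. For $k\ge1$ we have $\zeta=e^{-m/(k(k+1))}\le\lambda/10$, and for $k=0$ we have $\zeta=0$. Since $(1-\lambda/10)(1+\lambda/8)>1$, condition \eqref{eq:trap} holds. Finally, $v_{(2)}$ takes the values $0$ and $V\ge1-1/e$, the first with probability tending to $1/e$ as $\eta\to0$. Its variance tends to at least $(1-1/e)^3/e>1/16$.
\end{proof}

\paragraph{Necessity of independence:} With correlated values, one fixed distribution can trap exchanges of every size, so Theorem~\ref{thm:dominant} fails. Take three bidders, with ties going to the higher value. With probability $1/2$ all values are $0$. Otherwise $v_1=1$, and $(v_2,v_3)\in\{0,1\}^2$ equals $(0,0)$ with probability $5/8$ and each other pair with probability $1/8$.

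For $\alpha>0$, write $x=(1-b)^{-\alpha}$. Let bidder $1$ bid $0$, and let bidders $2$ and $3$, at value $1$, bid with distribution function $x-1$ on the range $1\le x\le2$. Each of these two faces competing bids with distribution function $x/2$, so he is indifferent on that range. Bidder $1$ at value $1$ faces $(4+x^2)/8$, so his utility has derivative $\alpha(x^2-4)/8\le0$. This is therefore a bidding equilibrium. The highest bid is below $1$, and it is positive only when $v_{(2)}=1$. Hence $\rfp(\alpha)<\rsp(0)$ for every $\alpha>0$.

\subsection{Proof of theorems in Section~\ref{sec:results}}\label{sec:proofs}

Both remaining theorems use a comparison between bids and values. Let $M(w)=\max_iF_{-i}(w)$, and note that $M(w)\le\Pr[v_{(2)}\le w]$.

\begin{lemma}\label{lem:values}
Consider a bidding equilibrium with $\alpha>0$, and let $0\le y<z<w$. Suppose that $G_i(z)(w-z)^\alpha>F_{-i}(w)(w-y)^\alpha$ for all $i$. Then $G_i(y)>F_{-i}(w)$ for all $i$, and $y>0$. In particular, for all $0<z<w$,
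\begin{equation}\label{eq:values}
B(z)\le M(w)\,(1-z/w)^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in(y,z]$ let
\[
\gamma(t)=\min_i\ \log\frac{G_i(t)(w-t)^\alpha}{F_{-i}(w)(w-y)^\alpha}.
\]
Where $\gamma(t)>0$, all the ratios $G_i(t)/F_{-i}(w)$ exceed one. As in Lemma~\ref{lem:T}, a minimizing bidder then has $B_i(t)>F_i(w)$, so $\psi_i(t)>w$ by Lemma~\ref{lem:structure}(b). Thus $\gamma'(t)=g_i(t)-\alpha/(w-t)\le0$ at almost every such $t$. Hence $\gamma\ge\gamma(z)>0$ on $(y,z]$, and letting $t\downarrow y$ gives $G_i(y)>F_{-i}(w)$ for all $i$. By Lemma~\ref{lem:structure}(c) this is impossible for $y=0$. So the hypothesis fails for some $i$ when $y=0$, which gives \eqref{eq:values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominant}]
We must prove \eqref{eq:goal} for all $\alpha\in[0,1-\lambda]$. For small $\alpha$ we compare bids with values, and for the remaining $\alpha$ we use the test \eqref{eq:test}.

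\step{Step 1: Few exchanges run first price.}
Our assumptions give $0<M(w)<1$ for small $w>0$. Inequality \eqref{eq:SG}, applied to the values, then shows that $\int_0^\infty(1-M)>\E[v_{(2)}]$. For $\eta\in(0,1)$, apply \eqref{eq:values} to the $\beta$-auction with $z=(1-\eta)w$. This gives
\[
\rfp(\beta)\ge(1-\eta)\int_0^\infty\max\{0,\,1-\eta^{-\beta}M(w)\}\,dw .
\]
As $\beta\downarrow0$, the right side increases to $(1-\eta)\int_0^\infty(1-M)$. Taking $\eta$ small, we find $\beta_0>0$ such that $\rfp(\beta)>\E[v_{(2)}]$ for all $\beta\in(0,\beta_0]$. So \eqref{eq:goal} holds when $\alpha+\lambda\le\beta_0$.

\step{Step 2: A uniform lower bound on $K$.}
Fix $0<z<w$ with $M(w)/(1-z/w)<1$, and call this number $q^2$, with $q>0$. Fix $W$ with $F_i(W)>q$ for all $i$. By \eqref{eq:values}, $B(z)\le q^2$ for every $\alpha>0$. So each bidder has $G_i(z)\le q$ or $B_i(z)\le q$. In the second case $\psi_i(z)\le W$, so $g_i\ge\alpha/W$ on $(0,z]$. In both cases $\log(1/G_i(b))\ge\min\{\log(1/q),\alpha z/(2W)\}$ for $0<b\le z/2$. By \eqref{eq:SG},
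\begin{equation}\label{eq:K}
K(\alpha)\ \ge\ \min\Big\{\log\frac1q,\ \frac{\alpha z}{2W}\Big\}\int_0^{z/2}\prod_lF_l(b)\,db .
\end{equation}
Let $K_0>0$ be the right side at $\alpha=\beta_0/2$. Choose $\lambda_0\le\beta_0/2$ with $\lambda_0\E[v_{(2)}]<\beta_0K_0/2$. If $\lambda\le\lambda_0$ and $\alpha+\lambda>\beta_0$, then $\alpha>\beta_0/2$ and \eqref{eq:test} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:menu}]
If exchange $j$ chooses $a_j$, the average auction has $\alpha=\sum_j\lambda_ja_j$. Exchange $j$ earns
\[
a_j\rfp(\alpha)+(1-a_j)\rsp(\alpha)\le\rfp(\alpha)-(1-a_j)K(\alpha).
\]
The proof of Theorem~\ref{thm:dominant} eliminates $a_j=0$. After that $\alpha\ge a_*$, the least positive element of $A$, and \eqref{eq:K} bounds $K(\alpha)$ away from zero. Convexity of $G_i^{-1/\alpha}\ge 1$ gives $g_i(z)\le(2/z)F_{-i}(z/2)^{-1/a_*}$. Since $B^{n-1}=\prod_iG_i$, Lemma~\ref{lem:stable} yields $\tB(\theta b)\le B(b)+o(1)$ as $\beta-\alpha\downarrow0$. This bound is uniform in $\alpha\ge a_*$ and in $b$ bounded away from zero. Integrating gives $\rfp(\beta)\ge\rfp(\alpha)-o(1)$ uniformly. So for small shares, every remaining $a_j<1$ is strictly worse than $a_j=1$.
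\end{proof}

We turn to the critical mass. From here on values lie in $[0,1]$, $\alpha>0$, $\beta=\alpha+\lambda$ and $\theta=\alpha/\beta$, and tildes refer to the $\beta$-auction. We first note that
\begin{equation}\label{eq:psi1}
\psi_i(b)\le1\quad\text{and}\quad\log\frac1{G_i(b)}\ge\alpha(\bb-b)\qquad\text{for all $i$ and all $b\in(0,\bb)$.}
\end{equation}
If $B_i(b)<1$, the first bound is Lemma~\ref{lem:structure}(b). If $B_i(b)=1$, then $\rho_i(b)=0$, so $\psi_i(b)\le\psi_l(b)$ for every $l$, and some $l$ has $B_l(b)<1$. The second bound follows by integrating $g_i\ge\alpha$.

The difficult case is the one in Section~\ref{sec:example}, where a dominant bidder retreats when another exchange switches. The next lemma shows that, once $\lambda\le\alpha^2$, he still bids high with probability of order $\alpha$.

\begin{lemma}\label{lem:dominant}
Suppose that $\lambda\le\alpha^2$. Let $b,\Delta>0$ and $b^\circ\ge b+\Delta$, and let bidder $k$ satisfy $B_k(b^\circ)<G_k(b^\circ)^2/e$. Then
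\[
1-\tB_k(\theta b)\ \ge\ \tfrac14\,\alpha\Delta^2\,G_k(b).
\]
\end{lemma}

\begin{proof}
We have $\Delta<b^\circ<1$, so the claim is trivial if $\tB_k(\theta b)<1/e$. Assume that $\tB_k(\theta b)\ge1/e$.

\step{Step 1: Find a bid at which bidder $k$ is much stronger than the rest.}
Let $b_2>b^\circ$ be the first point at which $B_k=1/e$. The ratio $B_k/G_k^2$ is less than $1/e$ at $b^\circ$ and at least $1/e$ at $b_2$. So there is $b_1\in(b^\circ,b_2)$ with $\rho_k(b_1)>2g_k(b_1)$, and $B_k(b_1)<1/e$. Put $u=\psi_k(b_1)\le1$ and $h=u-b_1=\alpha/g_k(b_1)$. Since $g_l\ge\rho_k$ for $l\ne k$,
\begin{equation}\label{eq:weak}
\psi_l(b_1)\le u-h/2\qquad\text{for all }l\ne k.
\end{equation}
Integrating $g_k(z)\ge\alpha/(u-z)$ over $[b,b_1]$ gives $G_k(b)\le(h/(u-b))^\alpha\le(h/\Delta)^\alpha$. As $1-\theta=\lambda/\beta\le\alpha$ and $h\le1$, we get
\begin{equation}\label{eq:h}
h^{1-\theta}\ge h^\alpha\ge\Delta\,G_k(b).
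\end{equation}

\step{Step 2: Compare the two equilibria at that bid.}
On $[0,b_1]$ let
\[
T(z)=u-u^{1-\theta}(u-z)^\theta .
\]
Then $T(z)\le z$, and $T(z)\ge\theta z$ by the inequality of arithmetic and geometric means. Also $T'(z)=\theta(u-T(z))/(u-z)$. The quotient $(v-T(z))/(v-z)$ is nonincreasing in $v>z$, and $\psi_i\le u$ on $(0,b_1]$ for all $i$. So \eqref{eq:T} holds. Let $t=T(b_1)$. Lemma~\ref{lem:T} provides a bidder $i$ with $\tG_i(t)\le G_i(b_1)<1$. Moreover,
\[
t-\theta b\ge\theta\Delta,\qquad u-t\le h^\theta .
\]

\step{Step 3: Bidder $k$ remains active below $t$.}
Let $z\in[\theta b,t)$. The function $\tG_i$ is strictly increasing on $(0,t]$, so $\tG_i(z)<G_i(b_1)$. Hence some bidder $l$ has $\tB_l(z)<B_l(b_1)$. On the other hand $\tB_k(z)\ge1/e>B_k(b_1)$, so $l\ne k$. Using \eqref{eq:sort} for both bidders, together with \eqref{eq:weak}, we get $\tpsi_l(z)\le u-h/2$ and $\tpsi_k(z)\ge u$. Therefore
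\[
\tilde\rho_k(z)\ \ge\ \tilde g_l(z)-\tilde g_k(z)\ \ge\ \frac{\beta}{u-h/2-z}-\frac\beta{u-z}\ \ge\ \frac{\beta h}{2(u-z)^2}.
\]
Integrate over $[\theta b,t]$ and use \eqref{eq:h}:
\[
\log\frac1{\tB_k(\theta b)}\ \ge\ \frac{\beta h}2\cdot\frac{t-\theta b}{(u-t)(u-\theta b)}\ \ge\ \frac{\alpha\Delta}2\,h^{1-\theta}\ \ge\ \frac{\alpha\Delta^2}2\,G_k(b).
\]
The lemma follows, since $1-e^{-x}\ge x/2$ for $x\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Let $\Gamma(b)=S(b)-\tB(\theta b)$, which is nonnegative by Theorem~\ref{thm:compare}. Then $\rfp(\beta)=\theta\big(\rsp(\alpha)+\int_0^\infty\Gamma\big)$. So \eqref{eq:goal} is equivalent to $\int_0^\infty\Gamma>(\lambda/\alpha)\rsp(\alpha)$.

Put $\Delta=\sigma^2/16$. The hypothesis of the theorem says that $\lambda\le\alpha^2\Delta^5$, and in particular $\lambda\le\alpha^2$. Since $\rsp(\alpha)\le\E[v_{(2)}]<1$, it suffices to prove
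\begin{equation}\label{eq:gain}
\int_0^\infty\Gamma\ \ge\ \alpha\Delta^5 .
\end{equation}
We first show that the second-highest bid is often well below $\bb$. We then consider two cases, according to whether the highest bid is too.

\step{Step 1: Variation in values forces variation in bids.}
Let $D=\int_0^{\bb}S$. Fix $w>\bb$, and put $\ell=(w-\bb)(1/M(w)-1)$. If $0\le y<\bb$ and $\bb-y<\ell$, then
\[
\Big(\frac{w-\bb}{w-y}\Big)^\alpha\ge\frac{w-\bb}{w-y}>M(w).
\]
Lemma~\ref{lem:values} with $z=\bb$ gives $y>0$ and $S(y)\ge\max_iG_i(y)>M(w)$. Hence $\ell\le\bb$, and
\[
D\ge\ell M(w)=(w-\bb)(1-M(w))\ge(w-\bb)\Pr[v_{(2)}>w].
\]
We also have $\Pr[v_{(2)}\le w]\le S(w)$ for all $w$, since bids do not exceed values. Thus
\[
\sigma^2\le\E[(v_{(2)}-\bb)^2]=2\int_0^{\bb}(\bb-w)\Pr[v_{(2)}\le w]\,dw+2\int_{\bb}^1(w-\bb)\Pr[v_{(2)}>w]\,dw\le2\bb D+2(1-\bb)D .
\]
So $\bb\ge D\ge8\Delta$. As $D\le4\Delta+S(\bb-4\Delta)$, we conclude that
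\begin{equation}\label{eq:spread}
S(\bb-4\Delta)\ge4\Delta .
\end{equation}
Let $b^\circ=\bb-2\Delta$.

\step{Step 2: The case $B(b^\circ)\ge(2\Delta)^3/e$.}
For $b\in[b^\circ,\bb)$, Theorem~\ref{thm:compare}, \eqref{eq:SG} and \eqref{eq:psi1} give
\[
\Gamma(b)\ge S(b)-\max_iG_i(b)\ge B(b^\circ)\,\alpha(\bb-b).
\]
The integral over this interval is at least $16\alpha\Delta^5/e$, which proves \eqref{eq:gain}.

\step{Step 3: The case $B(b^\circ)<(2\Delta)^3/e$.}
Let $b\in[\bb-4\Delta,\bb-3\Delta]$. Theorem~\ref{thm:compare} provides a bidder $k$ with $\tG_k(\theta b)\le G_k(b)$. If $G_k(b)\le2\Delta$, then $\Gamma(b)\ge2\Delta\ge\alpha\Delta^4$ by \eqref{eq:spread}.

Otherwise $G_k(b^\circ)\ge G_k(b)>2\Delta$. Then $B(b^\circ)<G_k(b^\circ)^3/e$, that is, $B_k(b^\circ)<G_k(b^\circ)^2/e$. By Lemma~\ref{lem:dominant},
\[
\Gamma(b)=S(b)-\tG_k(\theta b)\tB_k(\theta b)\ge G_k(b)\big(1-\tB_k(\theta b)\big)\ge\tfrac14\alpha\Delta^2G_k(b)^2\ge\alpha\Delta^4 .
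\]
So $\Gamma\ge\alpha\Delta^4$ on an interval of length $\Delta$, which again proves \eqref{eq:gain}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
The actual utility of a bid $b\le v$ is $U_i(v,b)$ minus $(v-b)$ times the probability of losing a tie. Any $U_i(v,b)$ can be approached by bids slightly above $b$ that almost never tie. Call $(v,b)$ \emph{optimal} for $i$ if $b\le v$ and $b$ maximizes $U_i(v,\cdot)$. Then almost surely $(v_i,b_i)$ is optimal, and bidder $i$ loses no tie when $b_i<v_i$.

If $G_i(z)=1$, then $U_i(v,\cdot)$ strictly decreases beyond $z$, so $B_i(z)=1$. Hence $G_i<1$ on $[0,\bb)$.

\step{Step 1: There are no atoms at positive bids.}
Fix $b>0$. Since $G_i(b-)>0$, for $z<b$ close to $b$ we have
\[
U_i(b,z)-(1-\alpha)\int_0^bG_i\ \ge\ (b-z)\big(G_i(z)-(1-\alpha)G_i(b-)\big)>0 .
\]
On the other hand, $U_i(v,y)\to(1-\alpha)\int_0^bG_i$ as $(v,y)\to(b,b)$. So there is $\eta>0$ such that, for every bidder, each optimal pair $(v,y)$ with $|y-b|\le\eta$ has $v>b+\eta$.

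Suppose that $B_i$ has an atom at $b$, and let $l\ne i$. Bidder $l$ has no atom at $b$, since he and $i$ cannot both win the resulting tie. The function $G_l$ jumps at $b$, and for $v>b+\eta$ and $y<b$,
\[
U_l(v,b)-U_l(v,y)\ge\eta\big(G_l(b)-G_l(b-)\big)-(b-y).
\]
So bidder $l$ does not bid just below $b$ either. Thus $G_i$ is a positive constant on some interval $[b-\eta',b]$, and $U_i(v,\cdot)$ strictly decreases there. This contradicts the optimality of $b$.

\step{Step 2: The functions $B^{-1/\alpha}$ and $G_i^{-1/\alpha}$ are convex.}
They are continuous and nonincreasing, and they equal $1$ from $\bb$ on. So it suffices to work on $(0,\bb)$. A continuous function that is not convex is \emph{touched} at some interior point $b$ by a quadratic $q$ with $q''<0$. This means that $q$ agrees with the function at $b$ and lies above it nearby. We rule out such points.

Call $i$ \emph{active} at $b\in(0,\bb)$ if $b$ is in the support of his bid. Then there are optimal pairs whose bids tend to $b$. Their values are bounded because $G_i(b)<1$, and they eventually exceed $b+\eta$ by Step 1. Passing to a limit, we find $h_i>0$ such that $(b+h_i,b)$ is optimal. For $z$ near $b$, let
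\[
H_i(z)=G_i(b)\Big(1-\frac{z-b}{h_i}\Big)^{-\alpha}.
\]
The expression $(b+h_i-z)H_i(z)+(1-\alpha)\int_b^zH_i$ is constant in $z$. Subtracting it from the optimality condition gives
\begin{equation}\label{eq:local}
(b+h_i-z)\big(G_i(z)-H_i(z)\big)\le-(1-\alpha)\int_b^z(G_i-H_i).
\end{equation}
By continuity the right side is $o(|z-b|)$, so
\begin{equation}\label{eq:first}
\log G_i(z)\le\log G_i(b)+\alpha(z-b)/h_i+o(|z-b|).
\end{equation}
If \eqref{eq:first} holds with equality, then the right side of \eqref{eq:local} is $o((z-b)^2)$, and
\begin{equation}\label{eq:second}
G_i(z)^{-1/\alpha}\ge G_i(b)^{-1/\alpha}\Big(1-\frac{z-b}{h_i}\Big)-o\big((z-b)^2\big).
\end{equation}

Suppose that $q$ touches $B^{-1/\alpha}$ at $b$, and that $p$ bidders are active there. If $p=0$, then $B$ is locally constant and cannot be touched. If $p=1$, the active bidder faces a locally constant $G_i$ and gains by lowering his bid. So $p\ge2$. In the rest of this paragraph, sums and products run over the active bidders. Near $b$, the sum $\sum_i\log G_i$ equals $(p-1)\log B$ plus a constant. Since $B\ge q^{-\alpha}$, this sum has a smooth lower bound that is exact at $b$. Comparing this bound with the sum of the inequalities \eqref{eq:first}, on both sides of $b$, shows that each of them is an equality. So $\log B$ has derivative $\alpha P$ at $b$, where $P=\frac1{p-1}\sum_i1/h_i$. As $B/G_i=B_i$ is nondecreasing, $1/h_i\le P$ for every active $i$. Multiplying the inequalities \eqref{eq:second} gives
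\[
\frac{q(z)}{q(b)}\ \ge\ \prod_i\Big(1-\frac{z-b}{h_i}\Big)^{1/(p-1)}-o\big((z-b)^2\big).
\]
The product has second derivative $P^2-\frac1{p-1}\sum_i1/h_i^2\ge0$ at $b$. This contradicts $q''<0$, so $B^{-1/\alpha}$ is convex.

Now suppose that $q$ touches $G_i^{-1/\alpha}$ at $b$. If $i$ is not active at $b$, this function is locally a positive multiple of the convex function $B^{-1/\alpha}$, and it cannot be touched. If $i$ is active, then $G_i\ge q^{-\alpha}$ forces equality in \eqref{eq:first}, and \eqref{eq:second} contradicts $q''<0$.

\step{Step 3: Parts (a) and (b).}
Convex functions are locally Lipschitz and have right derivatives, so the same is true of $\log B_i=\log B-\log G_i$. If $g_i(b)=0$, convexity makes $G_i$ constant from $b$ on, so $G_i(b)=1$ and $b\ge\bb$. For $b<\bb$, the number $\psi_i(b)$ is the zero of the right tangent line to $G_i^{-1/\alpha}$ at $b$. For a positive, decreasing, convex function this zero is nondecreasing in $b$. This proves (a).

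The right derivative of $U_i(v,\cdot)$ at $z\in(0,\bb)$ is $G_i(z)g_i(z)(v-\psi_i(z))$, and it is negative for $z\ge\bb$. Since $\psi_i$ is nondecreasing, every optimal bid of a value $v>\psi_i(b)$ exceeds $b$, and no optimal bid of a value $v<\psi_i(b)$ does. This proves (b).

\step{Step 4: Part (c).}
If $B_l(0)>F_l(0)$, then with positive probability bidder $l$ bids $0$ at a value $v>0$. As $U_l(v,v/2)>0$, this requires $G_l(0)>0$. Two such bidders would tie at $0$ with positive probability, and both would have to win. So $B_l(0)=F_l(0)$ for all but at most one bidder, which gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Fix $0<\eta<\theta b$, and for $z\in[b,\bb]$ let
\[
\gamma(z)=\max_i\ \log\frac{\tG_i(\theta z-\eta)}{G_i(z)} .
\]
Then $\gamma(\bb)\le0$. For $z<\bb$, Theorem~\ref{thm:compare} gives a bidder $k$ with $\tG_k(\theta z)\le G_k(z)<1$, and so $\tG_k(\theta z-\eta)<G_k(z)$ by Lemma~\ref{lem:structure}(a). Thus one of the ratios $\tB_l(\theta z-\eta)/B_l(z)$ is less than one. A bidder $i$ who attains the maximum in $\gamma(z)$ has the smallest of these ratios. By \eqref{eq:sort}, $\tpsi_i(\theta z-\eta)\le\psi_i(z)$.

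Put $h=\psi_i(z)-z=\alpha/g_i(z)$ and $c=1-\theta+\eta$, so that $\psi_i(z)-(\theta z-\eta)\le h+c$. Since $\beta\theta=\alpha$, almost everywhere
\[
\gamma'(z)\ge\frac{\alpha}{h+c}-\frac\alpha h\ge-\frac c\alpha\,g_i(z)^2 .
\]
Integrating over $[b,\bb]$ and letting $\eta\to0$ proves the estimate.

For $\alpha=\beta$ it gives $\tG_i\le G_i$ for all $i$, and by symmetry $\tG_i=G_i$. The functions $G_i$ determine the bid distributions, because $B^{n-1}=\prod_iG_i$ and $B_i=B/G_i$ on $(0,\infty)$.
\end{proof}

\end{document}
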